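\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\tr}{tr}

\title[A quantitative L\"owner theorem]{A quantitative noncommutative
L\"owner theorem over operator systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{46L52, 47A63, 46L07}

\begin{document}

\begin{abstract}
The noncommutative L\"owner theorem identifies the matrix monotone free
functions over an operator system with those which continue to maps
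between noncommutative upper half planes. We show that the uniform
distance from an arbitrary free function to this class is exactly half
of the amount by which it fails to be monotone, provided the target is
injective. For every other closed target, no estimate of this kind is
possible. We also show that a bounded matrix valued free function on a
finite dimensional operator system, monotone only on matrices of size at
most $2n$, is within $O(n^{-\alpha}\log n)$ of the class on matrices of
size at most $n$ away from the boundary. The exponent is explicit, and is
asymptotically optimal as the dimension of the operator system grows.
\end{abstract}
\maketitle

\section{Introduction}

A function $f:(a,b)\to\R$ is called \dfn{matrix monotone} if
$f(A)\le f(B)$ for all Hermitian matrices $A\le B$ with spectra in
$(a,b)$. Write $\Pi$ for the complex upper half plane.

\begin{theorem}[L\"owner \cite{lo34}]
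A function $f:(a,b)\to\R$ is matrix monotone if and only if it has a
continuous extension $\Pi\cup(a,b)\to\overline{\Pi}$ which is analytic
on $\Pi$.
\end{theorem}

See \cite{don74} for the classical theory, including the consequence
that a matrix monotone function on all of $\R$ is affine.

The hypothesis asks for an exact inequality at every matrix size.
Suppose we know only that
\[
A\le B\ \Rightarrow\ f(A)\le f(B)+\varepsilon .
\]
This holds if $f$ differs from a matrix monotone function by at most
$\varepsilon/2$, so $f$ need not even be measurable. Does every example
arise in this way? For ordinary monotonicity the answer is yes, since
one can take $\sup_{y\le x}f(y)-\varepsilon/2$; compare \cite{fnp}. That
construction has no matrix analogue, because Hermitian matrices do not
form a lattice. One can also ask what survives when the inequality is
known only up to a fixed size. We answer both questions in the
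noncommutative setting, which includes functions of block matrices such
as the Schur complement.

\section{The noncommutative context}

We use the framework of \cite{pas18}. A \dfn{real operator system} $R$
is a real subspace, containing $1$, of the space $B(\cK)_{sa}$ of
self-adjoint operators on a Hilbert space. It is \dfn{injective} if it
is the range of a completely positive projection on $B(\cK)_{sa}$.
Examples are $\R$, $\R^d$, the space $S_q$ of Hermitian $q$ by $q$
matrices, and $B(\cK)_{sa}$ itself. Put
\[
\cM(R)=\bigcup_n M_n(\C)\otimes_\R R,\qquad
\cS(R)=\bigcup_n S_n\otimes_\R R .
\]
Elements of size $n$ act on $\C^n\otimes\cK$, which determines their
norm and order. A subscript $n$ selects the elements of size $n$, and
$\Pi(R)$ is the set of $X\in\cM(R)$ whose imaginary part is positive and
invertible.

A \dfn{free domain} is a subset of $\cM(R)$ closed under direct sums,
passage to direct summands, and conjugation by scalar unitary matrices.
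It is called open, or convex, if it is so at each size. A convex free
domain is closed under compression to subspaces of $\C^n$, as one sees
by averaging a point with its conjugate by a reflection. A \dfn{free
function} $f:D\to\cM(R_2)$ preserves size and direct sums, and satisfies
$f(S^{-1}XS)=S^{-1}f(X)S$ whenever $S$ is an invertible scalar matrix
with $X,S^{-1}XS\in D$. No regularity is assumed.

Let $D\subseteq\cS(R_1)$. The \dfn{L\"owner class} $\cL(D,R_2)$ consists
of the free functions $D\to\cS(R_2)$ which extend to continuous free
functions $\Pi(R_1)\cup D\to\overline{\Pi(R_2)}$. The \dfn{defect} of a
free function $f:D\to\cS(R_2)$ is
\[
\delta(f)=\inf\{\varepsilon\ge0:\ f(A)\le f(B)+\varepsilon
\text{ for all }A\le B\text{ in }D\}\in[0,\infty].
\]
Thus $f$ is \dfn{matrix monotone} when $\delta(f)=0$. Define
$\delta_N(f)$ in the same way using only sizes at most $N$. We write
$\|f\|_D$ for the supremum of $\|f(X)\|$ over $D$, and $\|f\|_{D,N}$ for
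the supremum over points of size at most $N$.

\begin{theorem}[Pascoe \cite{pas18}; see also \cite{royal}]\label{old}
Let $R_1,R_2$ be closed real operator systems and let
$D\subseteq\cS(R_1)$ be an open convex free domain. A free function
$f:D\to\cS(R_2)$ belongs to $\cL(D,R_2)$ if and only if $\delta(f)=0$.
Such a function is real analytic on $D$.
\end{theorem}

The case $R_1=\R^d$ was treated earlier by Pascoe and Tully-Doyle
\cite{ptd} and by P\'alfia \cite{pal1}. Later work gave a second proof
\cite{royal}, analytic lifts of partially defined functions
\cite{pal2}, and integral representations of operator means \cite{nak}.
These results concern exact inequalities at all sizes. At a fixed size,
there are criteria for monotonicity in one variable \cite{lo34,don74}
and for local monotonicity in commuting variables \cite{amy}.

Our main result is the following.

\begin{theorem}[Distance to the L\"owner class]\label{main}
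Let $R_2$ be a closed real operator system.
\begin{enumerate}
\item Suppose $R_2$ is injective. Let $R_1$ be a closed real operator
system, $D\subseteq\cS(R_1)$ an open convex free domain, and
$u,w:D\to\cS(R_2)$ free functions. There is $g\in\cL(D,R_2)$ with
$u\le g\le w$ if and only if
\begin{equation}\label{sand}
A\le B\ \Rightarrow\ u(A)\le w(B).
\end{equation}
Consequently, every free function $f:D\to\cS(R_2)$ satisfies
\begin{equation}\label{dist}
\min_{g\in\cL(D,R_2)}\|f-g\|_D=\tfrac12\,\delta(f).
\end{equation}
\item Suppose $R_2$ is not injective. For each $\varepsilon>0$ there are
$R_1$, $D$ and $f$ as above with $\delta(f)\le\varepsilon$ and
$\|f-g\|_D=\infty$ for all $g\in\cL(D,R_2)$.
\end{enumerate}
\end{theorem}

Theorem \ref{old} corresponds to zero defect, and we use it rather than
reprove it. For an arbitrary $R_2\subseteq B(\cK)_{sa}$, formula
\eqref{dist} holds if $g$ may take values over $B(\cK)_{sa}$. The case
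$R_1=R_2=\R$ answers the first question of the introduction.

We turn to matrices of bounded size. Let $\dim R_1=d<\infty$ and let
$D\subseteq\cS(R_1)$ be an open convex free domain. We measure the error
on a convex free domain $G\subseteq D$ for which there are $r,\eta>0$
with
\begin{equation}\label{inside}
\|X\|\le r\ \text{ and }\ X+H\in D
\qquad(X\in G_j,\ H\in\cS(R_1)_j,\ \|H\|\le\eta).
\end{equation}
For example, $D$ and $G$ may be the open balls of radii $1$ and $r$,
with $\eta=1-r$.

\begin{theorem}[L\"owner's theorem at finite size]\label{finite}
In this setting, let $f:D\to\cS(S_q)$ be a free function with
$\|f\|_{D,N}\le1$. For an integer $k\ge0$, put
\[
m=q(1+d+\dots+d^k),\qquad t=(1+\eta/r)^{-k}.
\]
\begin{enumerate}
\item If $N\ge4nm^2$, there is $g\in\cL(D,S_q)$ with
\[\|f-g\|_{G,n}\le\tfrac12\delta_N(f)+5t^2.\]
\item If $\delta_N(f)=0$ and $N\ge\max(n+m,3m)$, there is
$g\in\cL(D,S_q)$ with
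\[\|f-g\|_{G,n}\le(7+4\log_2m)\,t^2.\]
\end{enumerate}
\end{theorem}

The values of $f$ at sizes above $N$ play no role, while $g$ is monotone
on all of $D$ at every size. For $d\ge2$, set
\[
\alpha=\frac{2\log(1+\eta/r)}{\log d}.
\]
Take the largest admissible $k$, or $g=0$ if there is none. With $C$
depending only on $d$, $q$ and $\eta/r$, the two parts give
\begin{align}
\|f-g\|_{G,n}&\le\tfrac12\delta_N(f)+C(n/N)^{\alpha/2}
&&\text{if }n\le N,\notag\\
\|f-g\|_{G,n}&\le Cn^{-\alpha}\log 2n
&&\text{if }N=2n\text{ and }\delta_{2n}(f)=0.\label{rate}
\end{align}
For the two balls, $\alpha=2\log(1/r)/\log d$. The next theorem shows
that the exponent in \eqref{rate} is optimal up to replacing $d$ by
$d-10$.

\begin{theorem}\label{sharp}
For each $d\ge12$ there is a real operator system $R$ of dimension $d$
with the following property. Let $D$ be the open unit ball of $\cS(R)$
and let $G=rD$, where $0<r<1$. For each $n\ge128$ there is a free
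function $f:D\to\cS(\R)$ with $\|f\|_D\le1$ and $\delta_{2n}(f)=0$ such
that every matrix monotone free function $g$ on $G$ satisfies
\[
\|f-g\|_{G,n}\ge\frac{c\,n^{-\alpha'}}{(\log n)^2},
\qquad \alpha'=\frac{2\log(1/r)}{\log(d-10)} .
\]
Here $c>0$ depends only on $d$ and $r$.
\end{theorem}

We do not determine the best exponent for a prescribed operator system
such as $\R^d$.

\section{The proof of the main result}

We order the distributions of matrices by the existence of a monotone
coupling, and then apply the Hahn--Banach theorem. The model is
Strassen's theorem \cite{str}. Related dualities occur in Ameur's work
on Hilbert couples \cite{ameur} and, for convex functions, in the work
of Davidson and Kennedy \cite{dk}.

First we describe all free functions on a free domain
$D\subseteq\cS(R_1)$. Choose a representative $X_\iota$, of size
$n_\iota$, from each unitary equivalence class of irreducible points of
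$D$. Every point of $D$ is unitarily equivalent to a finite sum
$\bigoplus_\iota I_{m_\iota}\otimes X_\iota$. By Schur's lemma, an
arbitrary choice of values $f(X_\iota)\in\cS(R_2)_{n_\iota}$ extends
uniquely to a function respecting direct sums and unitary conjugation.
This function is free. Indeed, if $X$ and $Y=S^{-1}XS$ are both
Hermitian, then $S^*S$ commutes with $Y$. Writing $S=U|S|$, we get
$Y=U^*XU$. Also $f(Y)$ commutes with every unitary commuting with $Y$,
and hence with $|S|$. So $S^{-1}f(X)S=f(Y)$.

Let $R_2\subseteq B(\cK)_{sa}$. A \dfn{pointed matrix} is a pair
$a=(A,\xi)$ with $A\in\cS(R_1)_n$ and $\xi\in\C^n\otimes\cK$; we allow
$n=0$. We say $a$ is in $D$ if $A$ is, and then put
$f[a]=\ip{f(A)\xi}{\xi}$. Write $(A,\xi)\preceq(B,\zeta)$ if a scalar
unitary $U$ satisfies
\[
A\le U^*BU,\qquad U\xi=\zeta,
\]
and write $\cong$ if this holds with $A=U^*BU$. Both relations are
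transitive and compatible with direct sums.

Let $V$ be the algebraic direct sum over $\iota$ of the spaces of finite
rank self-adjoint operators on $\C^{n_\iota}\otimes\cK$, and let $V_+$
be its positive cone. Free functions $D\to\cS(B(\cK)_{sa})$ separate the
points of $V$ through the pairing
$\ip{f}{\mu}=\sum_\iota\tr f(X_\iota)\mu_\iota$. Given $a=(A,\xi)$ in
$D$, decompose $A$ into irreducibles and let $\xi_{\iota j}$ be the
component of $\xi$ in the $j$th copy of $X_\iota$. The \dfn{law} of $a$
is
\[
\mu_a=\Big(\sum_j\xi_{\iota j}\xi_{\iota j}^*\Big)_\iota\in V_+ .
\]
We have $f[a]=\ip{f}{\mu_a}$, so the law does not depend on the
decomposition. Every element of $V_+$ is a law. Write $\mu\lhd\nu$ if
$\mu=\mu_a$ and $\nu=\mu_b$ for some $a\preceq b$ in $D$. This relation
is reflexive, and is preserved by sums and nonnegative multiples.

\begin{lemma}\label{glue}
The relation $\lhd$ is transitive.
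\end{lemma}

\begin{proof}
Suppose $a\preceq b$ and $b'\preceq c$, where $b=(B,\zeta)$ and
$b'=(B',\zeta')$ have the same law. Then $b\oplus(B',0)$ and
$(B,0)\oplus b'$ have the same law and the same matrix, which we write
as $\bigoplus I_{m_\iota}\otimes X_\iota$. Use the components of their
vectors as the columns of operators
$\Xi_\iota,\Xi'_\iota:\C^{m_\iota}\to\C^{n_\iota}\otimes\cK$. Since
$\Xi_\iota\Xi_\iota^*=\Xi'_\iota(\Xi'_\iota)^*$, there are unitaries
$U_\iota$ with $\Xi'_\iota=\Xi_\iota U_\iota$. The unitary
$\bigoplus U_\iota^{T}\otimes I$ commutes with the matrix and carries
one vector to the other. Therefore
\[
a\oplus(B',0)\preceq b\oplus(B',0)\cong(B,0)\oplus b'
\preceq(B,0)\oplus c,
\]
which gives $\mu_a\lhd\mu_c$.
\end{proof}

Let $\mathcal C=\{\nu-\mu:\mu\lhd\nu\}$, a convex cone in $V$. The next
argument is the one behind the cancellation law of Lieb and Yngvason
\cite{ly}.

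\begin{lemma}\label{cancel}
Assume \eqref{sand}. If $\rho,\sigma\in V_+$ and
$\sigma-\rho\in\mathcal C$, then $\ip u\rho\le\ip w\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma-\rho=\nu-\mu$ with $\mu\lhd\nu$. Then
$\rho+\mu\lhd\rho+\nu=\sigma+\mu$. By Lemma \ref{glue} and induction,
$j\rho+\mu\lhd j\sigma+\mu$ for every $j\ge1$. Now \eqref{sand} gives
\[
j\ip u\rho+\ip u\mu\le j\ip w\sigma+\ip w\mu .
\]
Divide by $j$ and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Condition \eqref{sand} is necessary because members of the L\"owner
class are monotone. Assume it holds, and for $x\in V$ define
\[
p(x)=\inf\{\ip w\sigma-\ip u\rho:\ \rho,\sigma\in V_+,\
\sigma-\rho-x\in\mathcal C\}.
\]
The set is nonempty because $V=V_+-V_+$. By Lemma \ref{cancel}, any
member of the set for $x$ and any member of the set for $-x$ have
nonnegative sum. Thus $p$ is finite, and it is sublinear. Choose a
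linear functional $\ell\le p$. The definition of $p$ gives
\[
\ip u\mu\le\ell(\mu)\le\ip w\mu\quad(\mu\in V_+),
\qquad \ell\ge0\ \text{ on }\mathcal C .
\]
The Hermitian form $\xi\mapsto\ell(\xi\xi^*)$ on
$\C^{n_\iota}\otimes\cK$ lies between the forms of $u(X_\iota)$ and
$w(X_\iota)$. It is therefore the form of a bounded self-adjoint
operator $g(X_\iota)$. These values define a free function with
$u\le g\le w$ and $g[a]=\ell(\mu_a)$. It is matrix monotone since
$\ell\ge0$ on $\mathcal C$.

Compose $g$ with a completely positive projection onto $R_2$. The result
is free, monotone, and still between $u$ and $w$. It belongs to
$\cL(D,R_2)$ by Theorem \ref{old}.

Every monotone $g$ satisfies $\delta(f)\le2\|f-g\|_D$. When
$\delta(f)<\infty$, equality is attained by taking
$u=f-\delta(f)/2$ and $w=f+\delta(f)/2$. This proves \eqref{dist}.

(2) Let $R_1=B(\cK)_{sa}$, and let $D_n$ consist of the points at
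distance less than $\varepsilon/2$ from $\cS(R_2)_n$. This is an open
convex free domain. Choose $f(X_\iota)\in\cS(R_2)$ within
$\varepsilon/2$ of $X_\iota$. Then $\|f(X)-X\|\le\varepsilon/2$ on $D$,
so $\delta(f)\le\varepsilon$.

Suppose $g\in\cL(D,R_2)$ and $\|f-g\|_D<\infty$. Let $\Phi:R_1\to R_2$
be the derivative of $g|_{D_1}$ at $0$. Diagonalizing $T\in S_n$ shows
that the derivative of $g|_{D_n}$ at $0$ sends $T\otimes x$ to
$T\otimes\Phi(x)$. Since $g$ is monotone, $\Phi$ is completely positive.
For positive $x\in R_2$ and $\kappa\in\cK$, the function
$s\mapsto\ip{g(sx)\kappa}{\kappa}$ is matrix monotone on $\R$, hence
affine. It differs from $s\ip{x\kappa}{\kappa}$ by a bounded function,
so $\Phi(x)=x$. Positive elements span $R_2$, so $\Phi$ is a projection
onto $R_2$. This contradicts the assumption that $R_2$ is not injective.
\end{proof}

\section{The proof at finite size}

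Here $\cK=\C^q$, and we regard $\xi\in\C^j\otimes\C^q$ as a $j$ by $q$
matrix. Fix a basis of $R_1$, so that $X\in\cS(R_1)$ has Hermitian
coordinates $X_1,\dots,X_d$. For a word $\omega$ in $d$ letters, let
$X^\omega$ be the corresponding product. Write $(X,\xi)\sim(Y,\zeta)$ if
\begin{equation}\label{moments}
\xi^*X^\omega\xi=\zeta^*Y^\omega\zeta\qquad(|\omega|\le2k).
\end{equation}
Reversing $\omega$ takes adjoints, so \eqref{moments} amounts to
$q^2(1+d+\dots+d^{2k})\le m^2$ real equations.

For $a=(X,\xi)$, let $E_j(a)$ be the span of the columns of the matrices
$X^\omega\xi$ with $|\omega|\le j$. Then $\dim E_k(a)\le m$, and
compressing $a$ to any subspace containing $E_k(a)$ preserves its class
under $\sim$. If $P$ is the projection onto $E_k(a)$, put
\[
a^\pm=(X\pm\eta P\otimes1,\ t\xi).
\]
The following lemma exchanges two matrices with the same moments at an
exponentially small cost. It combines a rotation of a direct sum, as in
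Hansen and Pedersen \cite{hp}, with an exponential weight, as in Combes
and Thomas \cite{ct}.

\begin{lemma}\label{swap}
Suppose $a=(X,\xi)\sim b=(Y,\zeta)$, and at least one of $X,Y$ has norm
at most $r$. Then $a\oplus b^-\preceq a^+\oplus b$.
\end{lemma}

\begin{proof}
By \eqref{moments}, we may identify $E_j(a)$ and $E_j(b)$ isometrically
with one space $E_j$ for $j\le k$, so that $\xi=\zeta$ and the
coordinates of $X$ and $Y$ agree on $E_{k-1}$. Here $E_{-1}=0$. Choose
one of $X,Y$ of norm at most $r$, and let $X'$ be its compression to
$E_k$.

Let $P_j$ be the projection onto $E_j\ominus E_{j-1}$, put
$\lambda=1+\eta/r$, and define operators on $E_k$ by
\[
\tau=\sum_{j=0}^k\lambda^{j-k}P_j,\qquad
c=(1+\tau^2)^{-1/2},\qquad s=\tau c .
\]
The matrix $X'$ is block tridiagonal. Write $X'=J_-+J_0+J_+$, where
$J_\pm$ changes the block index by $\pm1$. For $|z|=1$, the matrix
$z^{-1}J_-+J_0+zJ_+$ is unitarily conjugate to $X'$. Taking
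$z=\pm1,\pm i$ gives $\|J_+\pm J_-\|\le r$. By convexity,
\begin{equation}\label{ct}
\Delta:=\tau X'\tau^{-1}-X'=(\lambda-1)(J_+-\lambda^{-1}J_-)
\quad\text{satisfies}\quad\|\Delta\|\le\eta .
\end{equation}
Consider the unitaries
\[
W_1=\begin{pmatrix}c&-s\\s&c\end{pmatrix},\qquad
W_2=\begin{pmatrix}s&-c\\c&s\end{pmatrix}.
\]
Multiplying out and using \eqref{ct}, we find
\begin{multline}\label{rot}
W_2^*\big((X'+\eta)\oplus X'\big)W_2-W_1^*\big(X'\oplus(X'-\eta)\big)W_1\\
=2\begin{pmatrix}s&0\\0&c\end{pmatrix}
\begin{pmatrix}\eta&\Delta^*\\\Delta&\eta\end{pmatrix}
\begin{pmatrix}s&0\\0&c\end{pmatrix}\ge0 .
\end{multline}
Extend $U=W_2W_1^*$ by the identity off $E_k\oplus E_k$, and extend $X'$
by zero. Since $s=c$ on the range of $P_k$, the unitary $U$ is the
identity on the orthogonal complement of $E_{k-1}\oplus E_{k-1}$. The
Hermitian matrix $(X\oplus Y)-(X'\oplus X')$ is supported on that
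complement, so conjugation by $U$ fixes it. Thus \eqref{rot} gives
\[
X\oplus(Y-\eta P)\le U^*\big((X+\eta P)\oplus Y\big)U .
\]
Finally, $s=tc$ on $E_0$, so $U(\xi\oplus t\zeta)=t\xi\oplus\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Call an irreducible point of $D$ \emph{good} if it lies in $G$ and has
size at most $n$. Define free functions by $u=w=f$ at good points, and
$u=-4/t^2$, $w=4/t^2$ at all other irreducible points. Let $\theta$ be
the error bound claimed in the part under consideration. We will show
that
\begin{equation}\label{goal}
\ip{u(A)v}{v}\le\ip{w(B)v}{v}+2\theta
\end{equation}
for all $A\le B$ in $D$, of any size, and all unit vectors $v$. Theorem
\ref{main} then gives $g\in\cL(D,S_q)$ with $u-\theta\le g\le w+\theta$,
and hence $\|f-g\|_{G,n}\le\theta$.

Let $\xi$ and $\zeta$ be the projections of $v$ onto the sums of the
good summands of $A$ and of $B$, respectively. Put $a=(A,\xi)$,
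$b=(B,\zeta)$, $x=\|v-\xi\|$ and $y=\|v-\zeta\|$. Then
\[
\ip{u(A)v}{v}=f[a]-4x^2/t^2,\qquad \ip{w(B)v}{v}=f[b]+4y^2/t^2 .
\]
Since $4x-4x^2/t^2\le t^2$, and likewise for $y$, \eqref{goal} will
follow from
\begin{equation}\label{goal2}
f[a]\le f[b]+4(x+y)+2\theta-2t^2 .
\end{equation}

We make two reductions in size. First, compress $a$ and $b$ to
$E_k(a)+E_k(b)$. This gives $a_0=(A_0,\xi)\sim a$ and
$b_0=(B_0,\zeta)\sim b$, of size at most $2m$, with $A_0\le B_0$. The
space $E_k(a)$ lies in the sum of the good summands of $A$, so $a^\pm$
are in $D$ by \eqref{inside}, and similarly for $b^\pm$. Hence their
compressions $a_0^\pm$ and $b_0^\pm$ are in $D$, as are $a_0$ and $b_0$.

Second, list the good summands of $a$ with nonzero vector as
$(X^{(i)},\xi_i)$. The weights $p_i\ge0$ for which
$\bigoplus_i(X^{(i)},\sqrt{p_i}\,\xi_i)\sim a$ form a compact polytope,
which contains $(1,\dots,1)$ and is cut out of the orthant by at most
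$m^2$ linear equations. The value of $f[\,\cdot\,]$ is linear in the
weights, so it is maximized at a vertex, where at most $m^2$ weights are
nonzero. We obtain a sum $a_1\sim a$ of at most $m^2$ good summands with
$f[a]\le f[a_1]$. Minimizing instead gives such a sum $b_1\sim b$ with
$f[b_1]\le f[b]$.

(1) We arrange to use the hypothesis on the defect only once. Put
\[
z=a_1\oplus a_0^-\oplus b_1^-,\qquad z'=a_1^+\oplus b_0^+\oplus b_1 .
\]
Both are in $D$ and have size at most $2nm^2+2m\le N$. By Lemma
\ref{swap},
\[
z\preceq a_1^+\oplus a_0\oplus b_1^-\preceq
a_1^+\oplus(B_0,\xi)\oplus b_1^-,
\qquad a_1^+\oplus(B_0,\zeta)\oplus b_1^-\preceq z' .
\]
Composing the unitaries gives $z\preceq z''$, where $z''$ has the same
matrix as $z'$, and their vectors are at distance
$\|\xi-\zeta\|\le x+y$. All these vectors have squared norm at most
$1+2t^2\le3$. Therefore
\begin{align*}
f[a_1]-2t^2\le f[z]&\le f[z'']+(1+2t^2)\delta_N(f)\\
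&\le f[b_1]+2t^2+4(x+y)+(1+2t^2)\delta_N(f).
\end{align*}
As $\delta_N(f)\le2$, we get $f[a]\le f[b]+4(x+y)+\delta_N(f)+8t^2$,
which is \eqref{goal2}.

(2) Suppose $e\sim e'$, where $e$ is in $G$, while $e'$ is in $G$ or is
one of $a_0,b_0$. If their sizes sum to at most $N$, then Lemma
\ref{swap}, applied in both orders, and $\delta_N(f)=0$ give
\begin{equation}\label{step}
|f[e]-f[e']|\le2t^2\|\chi\|^2,
\end{equation}
where $\chi$ is the vector of $e$.

Compress each summand of $a_1$ to its own space $E_k$. Then repeatedly
group the summands in pairs, and compress each pair to its space $E_k$.
After at most $\lceil2\log_2m\rceil$ rounds we have a single pointed
matrix in $G$ of size at most $m$, which we compare with $a_0$. Every
comparison involves total size at most $\max(n+m,3m)$. At each stage the
squared norms of the vectors sum to at most $1$, so by \eqref{step} each
stage costs at most $2t^2$. Thus
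\[
|f[a_1]-f[a_0]|\le2t^2(\lceil2\log_2m\rceil+2)\le\theta-t^2 .
\]
The same holds for $b_1$ and $b_0$. Since $A_0\le B_0$ have size at most
$N$, we also have $f[a_0]\le f[b_0]+2(x+y)$, and \eqref{goal2} follows.
\end{proof}

\section{The proof of sharpness}

We construct a linear map which preserves order only up to a certain
size, and then pass its values through a tree of logarithmic depth to
obtain a function with target $\R$.

For $p\ge3$, let $\cH_p=\ell^2(\Z_{64})\otimes(\C^2)^{\otimes p}$, with
the copies of $\C^2$ indexed by $\Z_p$. Its dimension is $M_p=2^{p+6}$.
Define real symmetric involutions $F_i=F_i^{(p)}$ as follows.
\begin{itemize}
\item $F_1,F_2$ act on $\ell^2(\Z_{64})$ by the permutations
$l\mapsto-l$ and $l\mapsto1-l$, and $F_3$ changes the sign of coordinate
$0$.
\item $F_4,F_5$ permute the copies of $\C^2$ by $j\mapsto-j$ and
$j\mapsto1-j$.
\item $F_6,F_7$ act on copy $0$ by
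$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\end{itemize}
Following the construction of $k$-minimal operator systems \cite{xha},
put
\[
y_i=\bigoplus_{p\ge3}\bigoplus_J J^*F_i^{(p)}J,
\]
where $J$ runs over the isometries $\C^{M_p/2}\to\cH_p$. The span $R''$
of $1,y_1,\dots,y_7$ is an operator system of dimension $8$. Let $\pi_p$
be the unital linear map with $\pi_p(y_i)=F_i^{(p)}$. When $j\le M_p/2$,
every vector of $\C^j\otimes\cH_p$ lies in some
$\C^j\otimes\operatorname{ran}J$. So $\pi_p$ preserves order, and is
contractive, on $\cS(R'')_j$ for these $j$.

\begin{lemma}\label{gap}
There is an absolute constant $0<c_0<1$ such that
$\sum_iF_i^{(p)}\otimes y_i\le7-c_0/p^2$ for all $p\ge3$.
\end{lemma}

\begin{proof}
Fix $p'\ge3$ and write $F'_i=F_i^{(p')}$. We must test the inequality on
unit vectors of $\cH_p\otimes\cH_{p'}$ which, as matrices $\Xi$, have
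rank at most $M_{p'}/2$. In the Hilbert--Schmidt norm, let
$\kappa=\max_i\|F_i\Xi F'_i-\Xi\|_2$. Then
\[
7-\sum_i\ip{F_i\Xi F_i'}{\Xi}
=\tfrac12\sum_i\|F_i\Xi F'_i-\Xi\|_2^2\ge\kappa^2/2 .
\]
It suffices to bound $p\kappa$ from below. For a word $W$ of length $L$
we have $\|W(F)\Xi W(F')^{-1}-\Xi\|_2\le L\kappa$. Note that
$\Sigma=F_5F_4$ shifts the copies of $\C^2$ cyclically.

If $p\ne p'$, let $j=\min(p,p')$. The word
$(\Sigma^jF_6\Sigma^{-j}F_7)^2$ equals $-1$ on the smaller space and $1$
on the larger. Hence $2\le(8p+4)\kappa$.

If $p=p'$, consider the finite group generated by $F_1,F_2,F_3$ and the
conjugates of $F_6,F_7$ by powers of $\Sigma$. It acts irreducibly, and
up to sign its elements are words of length at most $4p+C_0$, where
$C_0$ is absolute. Averaging over the group gives
\[
(4p+C_0)^2\kappa^2\ge\Big\|\Xi-\frac{\tr\Xi}{M_p}I\Big\|_2^2
=1-\frac{|\tr\Xi|^2}{M_p}\ge\frac12,
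\]
since $|\tr\Xi|^2\le\operatorname{rank}\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\beta=d-10\ge2$. Let $\cW$ be the set of words in
$1,\dots,\beta+1$ which have no equal adjacent letters and do not begin
with $\beta+1$. Each word, including the empty word $\emptyset$, has
exactly $\beta$ extensions by one letter. On $\ell^2(\cW)$, put
$L_je_\omega=\beta^{-1/2}e_{\omega j}$ if $\omega j\in\cW$, and
$L_je_\omega=0$ otherwise. The $L_j$ have orthogonal ranges, and
$\sum L_j^*L_j=1$. Let
\[
R'=\operatorname{span}_\R\left\{1,\
\begin{pmatrix}0&L_j^*\\L_j&0\end{pmatrix}:1\le j\le\beta+1\right\},
\qquad R=R'\oplus R''.
\]
Then $\dim R=(\beta+2)+8=d$.

Choose $p$ with $2^{p+3}\le n<2^{p+4}$, so that $p\ge4$ and
$2n\le M_p/2$. Let $k$ be least with $\beta^k\ge M_p$. Cut the first
$M_p$ words of length $k$, in lexicographic order, into consecutive runs
$\Omega_l$, $l\in\Z_{64}$, of $2^p$ words each. Identify the standard
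basis of $\cH_p$ with these words, so that coordinate $l$ of $\Z_{64}$
corresponds to $\Omega_l$. Thus $\cH_p\subseteq\ell^2(\cW)$. Operators
on $\cH_p$ will be extended by zero.

\emph{The function.} For self-adjoint operators
$X=\left(\begin{smallmatrix}T&Z^*\\Z&T\end{smallmatrix}\right)$ and $h$
with $\|X\|<1$ and $\|h\|\le1$, consider the Redheffer transform
\[
\Lambda(X,h)=T+Z^*h(1-Th)^{-1}Z .
\]
It is self-adjoint. Given a vector $x$, put $y=(1-Th)^{-1}Zx$. Then
$X(x\oplus hy)=\Lambda x\oplus y$, which shows that $\|\Lambda\|\le1$.
Differentiating along a line segment gives
\[
\ip{\dot\Lambda x}{x}=\ip{\dot X(x\oplus hy)}{x\oplus hy}
+\ip{\dot hy}{y},
\]
so $\Lambda$ is jointly monotone. For $(X,Y)\in D$ of size at most $2n$,
with $X\in\cS(R')$ and $Y\in\cS(R'')$, define
\[
h_0=\pi_p(Y),\qquad h_{j+1}=\Lambda(X,h_j),\qquad
f(X,Y)=(I\otimes e_\emptyset)^*h_k(I\otimes e_\emptyset).
\]
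This formula respects direct sums and unitary conjugation. Extend $f$ to
a free function by making it zero at larger irreducible points. Then
$\|f\|_D\le1$ and $\delta_{2n}(f)=0$. The formula remains valid on all
direct sums of points of size at most $2n$.

\emph{The test points.} Let $\cT_l$ be the tree of prefixes of words in
$\Omega_l$. It has at most $2^p\beta^{-j}+2$ words of length $k-j$.
Since $k\le p+6$,
\[
|\cT_l|\le2^{p+1}+2(k+1)\le2^{p+2}\le n/2 .
\]
Our matrices act on $\bigoplus_l\ell^2(\cT_l)$, in which the leaves span
a second copy of $\cH_p$. Let $X_j$ be the adjacency matrix of the edges
$\{\omega,\omega j\}$ in this forest. For fixed $j$ these edges are
disjoint, so $\|X_j\|\le1$. Thus $Z=\sum X_j\otimes L_j$ satisfies
$Z^*Z=\sum X_j^2\otimes L_j^*L_j\le1$.

Fix $0<\rho<r$, let $\gamma=c_0/p^2$, and set $A=(X,Y_A)$ and
$B=(X,Y_B)$, where
\begin{gather*}
X=\rho\begin{pmatrix}0&Z^*\\Z&0\end{pmatrix},\qquad
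Y_A=\frac{\rho}{16}F_1\otimes y_1,\\
Y_B=\frac{\rho}{16}\Big(7-\gamma-\sum_{i=2}^7F_i\otimes y_i\Big).
\end{gather*}
Here the $F_i$ act on the leaves. Both points are in $G$, and $A\le B$
by Lemma \ref{gap}. The matrix $A$ couples $\cT_l$ only with $\cT_{-l}$,
and $B$ couples $\cT_l$ only with $\cT_{1-l}$. So each is a direct sum
of points of size at most $n$.

Let $v$ be the sum of the $64$ roots divided by $8$, a unit vector.
Within each tree, $Z$ sends $e_\omega\otimes e_\omega$ to
$\beta^{-1/2}\sum e_{\omega j}\otimes e_{\omega j}$, summed over the
children of $\omega$ in that tree. The parent does not contribute,
because $L_je_\omega=0$ when $\omega$ ends in $j$. Hence
\[
\psi:=Z^k(v\otimes e_\emptyset)
=\frac{\beta^{-k/2}}{8}\sum_l\sum_{\omega\in\Omega_l}
e_\omega\otimes e_\omega,\qquad
\|\psi\|^2=\frac{M_p}{64\beta^k}\ge\frac1{64\beta}.
\]
Each $F_i$ is real orthogonal on $\cH_p$, so
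$(F_i\otimes F_i)\psi=\psi$. At both test points $T=0$, so
$h_k=\rho^{2k}(Z^*)^kh_0Z^k$. It follows that
\[
\ip{(f(A)-f(B))v}{v}=\rho^{2k}\ip{\pi_p(Y_A-Y_B)\psi}{\psi}
=\frac{\rho^{2k+1}\gamma}{16}\|\psi\|^2 .
\]
If $g$ is matrix monotone on $G$, the left side is at most
$2\|f-g\|_{G,n}$. Letting $\rho\to r$, we obtain
\[
\|f-g\|_{G,n}\ge\frac{c_0\,r^{2k+1}}{2048\,\beta p^2}.
\]
Finally, $p\le\log_2n$ and $\beta^k\le\beta M_p\le8\beta n$, so
$r^{2k}=(\beta^k)^{-\alpha'}\ge(8\beta n)^{-\alpha'}$.
\end{proof}

\end{document}
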